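# The Odaka–Wang formula from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Odaka's intersection formula for the Donaldson–Futaki invariant of a semiample test configuration. The proof counts monomials and computes the degree of one determinant on projective space. It uses no Riemann–Roch theorem, no estimate of higher cohomology, and no reduction to the ample, normal or smooth case. It works in every characteristic and needs no Gorenstein hypothesis.

## 1. The theorem and its known proofs

We work over an algebraically closed field $\Bbbk$ and write line bundles additively. Let $X$ be a reduced projective scheme of pure dimension $n\ge1$, and let $L$ be an ample line bundle on $X$.

A *semi test configuration* for $(X,L)$ consists of:

- a proper flat $\mathbb G_m$-equivariant morphism $\mathcal X\to\mathbb A^1=\operatorname{Spec}\Bbbk[t]$;
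- a linearized, relatively semiample line bundle $M$ on $\mathcal X$;
- an equivariant identification of $(\mathcal X,M)$ with $(X,L)\times\mathbb G_m$ over $t\neq0$.

It is a *test configuration* if $M$ is relatively ample. For configurations of exponent $r$, replace $L$ by $rL$.

Put $N_k=h^0(X,kL)$ and $V_k=H^0(\mathcal X,kM)$. Let $w(k)$ be the total weight of $V_k/tV_k$, where $t$ has weight $-1$ as in [O]. The proof below shows that there are expansions
$$N_k=a_0k^n+a_1k^{n-1}+O(k^{n-2}),\qquad w(k)=b_0k^{n+1}+b_1k^n+O(k^{n-1}).$$
In Odaka's normalization, the Donaldson–Futaki invariant is
$$\operatorname{DF}(\mathcal X,M)=a_1b_0-a_0b_1 .$$

Glue $(\mathcal X,M)$ to $(X,L)\times(\mathbb P^1\setminus\{0\})$ to obtain $(Y,M)$ over $\mathbb P^1$. The scheme $Y$ is proper, and by flatness it is reduced of pure dimension $n+1$. Let $F=X\times\{\infty\}$ and $K_{Y/\mathbb P^1}=K_Y+2F$. Canonical divisors are recalled in §2.

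**Theorem.** *For every semi test configuration,*
$$w(k)=\frac{(M^{n+1})}{(n+1)!}\,k^{n+1}-\frac{(M^n\cdot K_{Y/\mathbb P^1})}{2\,n!}\,k^n+O(k^{n-1}),\tag{1}$$
*and*
$$\operatorname{DF}(\mathcal X,M)=\frac{-n\,(L^{n-1}\cdot K_X)(M^{n+1})+(n+1)(L^n)(M^n\cdot K_{Y/\mathbb P^1})}{2\,n!\,(n+1)!}.\tag{2}$$

### Odaka's statement

Let $\mathcal J=I_0+I_1t+\dots+I_{\ell-1}t^{\ell-1}+(t^\ell)$ be a *flag ideal*, where $I_0\subseteq\dots\subseteq I_{\ell-1}\subseteq\mathcal O_X$. Let $\Pi:\mathcal B\to X\times\mathbb A^1$ be its blow-up, with exceptional Cartier divisor $E$. Suppose that $M=L-E$ is relatively semiample. Then $Y=\operatorname{Bl}_{\mathcal J}(X\times\mathbb P^1)$, and by the definition of the relative canonical divisor,
$$(M^n\cdot K_{Y/\mathbb P^1})=(M^n\cdot\Pi^*p_1^*K_X)+(M^n\cdot K_{\mathcal B/X\times\mathbb A^1}).$$
Substituting this in (2) gives exactly the main formula of Odaka's paper [O, Theorem 3.2]. If $K_X$ is not $\mathbb Q$-Cartier, the two summands depend on a convention for the pullback, but their sum does not.

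Odaka assumes in addition that the characteristic is zero, that $X$ is $S_2$, and that $X$ and $\mathcal B$ are Gorenstein in codimension one.

### Previous proofs

The formula generalizes the slope theory of Ross and Thomas [RT]. Wang [W] proved it independently of Odaka, for ample $M$, using heights.

Odaka's proof has three ingredients [O, Lemmas 3.3–3.5]:

- **(a)** Mumford's description of the weight as a dimension [M, Lemma 2.14].
- **(b)** A passage from dimensions to Euler characteristics, using the ample model of $M$ and a bound on higher direct images.
- **(c)** A two-term Riemann–Roch theorem for singular varieties, stated there without proof.

The simplest proofs I know are those of Li–Xu [LX, §8.1], who follow an argument of Donaldson [D], and of Boucksom–Hisamoto–Jonsson [BHJ, Proposition 3.12]. They treat normal configurations. They carry out (a) on the compactification and (b) by Serre vanishing, so a semiample configuration must first be replaced by its ample model.

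Both proofs rest on (c). The authors of [BHJ] could not locate a complete proof of (c) in the literature and supply one for normal varieties in their Appendix A. The usual routes to (c) are resolution of singularities with Hirzebruch–Riemann–Roch, induction on dimension with a Bertini theorem and adjunction, or the singular Riemann–Roch theorem [F, Chapter 18].

### What is new

We replace (b) and (c), together with their proofs, by one determinant computation (§3). It gives the number of sections directly, on the given scheme and for the given semiample bundle. Step (a) remains, as a count of monomials (§4). The removal of Odaka's extra hypotheses is a by-product, since the argument never uses them.

The idea behind the computation is the classical identity
$$\text{discriminant}=\text{index}^2\times\text{norm of the different}$$
(see [S, Chapter III]). Its use on curves goes back to Dedekind and Weber [DW]. The expansion proved in §3 is known, at least for normal varieties, as a consequence of (b) and (c). The contribution here is the direct proof of the Theorem.

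## 2. Conventions and standard facts

Let $Y$ be a reduced proper scheme of pure dimension $d$. Its dualizing sheaf $\omega_Y$ is torsion-free, of rank one on each component.

Let $G$ be a line bundle, and let $\sigma$ be a rational section of $\omega_Y(G)$ that is nonzero at every generic point. If $\sigma$ is regular at the generic point of a prime divisor $Z$, its order there is
$$\operatorname{ord}_Z\sigma=\operatorname{length}\bigl(\omega_Y(G)_Z/\mathcal O_{Y,Z}\,\sigma\bigr).$$
For a nonzerodivisor $f$, put $\operatorname{ord}_Z(\sigma/f)=\operatorname{ord}_Z\sigma-\operatorname{length}(\mathcal O_{Y,Z}/f)$. This defines the cycle $\operatorname{div}\sigma$.

For $G=0$ the class of this cycle is denoted $K_Y$, and in general its class is $K_Y+G$. When $Y$ is Gorenstein in codimension one, $K_Y$ is the usual canonical divisor.

Besides basic properties of coherent sheaves and the projection formula, we use three textbook facts.

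**(F1) Degree.** If $T$ is a coherent torsion sheaf on $\mathbb P^d$, then for $q\gg0$
$$h^0(T(q))=e\,\frac{q^{d-1}}{(d-1)!}+O(q^{d-2}),\qquad e=\sum_D\operatorname{length}(T_D)\deg D,$$
where $D$ runs over the prime divisors. This is the leading term of the Hilbert polynomial [H1, I.7].

**(F2) The dualizing sheaf of a finite cover.** Over any open set where a morphism $g:Y\to\mathbb P^d$ is finite,
$$g_*\bigl(\omega_Y(-G)\bigr)\cong\mathcal Hom(g_*G,\omega_{\mathbb P^d}).$$
For $G=0$ this is the standard construction of $\omega_Y$ from a Noether normalization. The general case follows by tensor–Hom adjunction. See [H1, Exercises III.6.10 and III.7.2] and [H2, III.6 and III.8].

**(F3) Elementary divisors.** For an injective map between free modules of the same finite rank over a discrete valuation ring, the length of the cokernel equals the order of the determinant.

## 3. The determinant

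**Lemma.** *Let $Y$ be reduced and proper of pure dimension $d\ge1$. Let $H$ be a semiample line bundle with $(H^d\cdot Y_i)>0$ for every irreducible component $Y_i$. Then*
$$h^0(Y,kH)=\frac{(H^d)}{d!}\,k^d-\frac{(H^{d-1}\cdot K_Y)}{2\,(d-1)!}\,k^{d-1}+O(k^{d-2}).$$

*Proof.* Choose $m\geq 1$ with $mH$ globally generated. Then $d+1$ general sections have no common zero, so they define $g:Y\to\mathbb P=\mathbb P^d$ with $g^*\mathcal O(1)=mH$. Every component of $Y$ dominates $\mathbb P$, and $g$ has total degree $\delta=m^d(H^d)$. The preimage of a prime divisor $D\subset\mathbb P$ has dimension at most $d-1$. Hence $g$ is finite over a neighbourhood of the generic point of $D$.

It suffices to treat $k=j+mq$ with $q\to\infty$, for one $j$ in each residue class modulo $m$. The sheaf $A=g_*\mathcal O_Y(jH)$ is torsion-free of rank $\delta$. Adding $m$ to $j$ twists it by $\mathcal O(1)$, so we may assume that it is globally generated. Choose $\delta$ sections that form a basis at the generic point. They give an exact sequence
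$$0\longrightarrow\mathcal O_{\mathbb P}^{\oplus\delta}\xrightarrow{\ \varphi\ }A\longrightarrow T\longrightarrow0$$
with $T$ torsion. With $e$ as in (F1), for $q\gg0$ we get
$$h^0(Y,kH)=\delta\binom{q+d}{d}+h^0(T(q))
=\delta\,\frac{q^d}{d!}+\Bigl(e+\frac{(d+1)\delta}{2}\Bigr)\frac{q^{d-1}}{(d-1)!}+O(q^{d-2}).\tag{3}$$

To find $e$, take a rational section $\sigma$ of $\omega_Y(-2jH)$ that is nonzero at every generic point. Consider the composite
$$\mathcal O_{\mathbb P}^{\oplus\delta}\xrightarrow{\ \varphi\ }A\overset{\sigma}{\dashrightarrow}g_*\bigl(\omega_Y(-jH)\bigr)\cong\mathcal Hom(A,\omega_{\mathbb P})\xrightarrow{\ \varphi^{\mathsf T}\ }\omega_{\mathbb P}^{\oplus\delta}.$$
The middle isomorphism is (F2), and it holds near the generic point of every prime divisor. The determinant of the composite is a nonzero rational section of $\omega_{\mathbb P}^{\otimes\delta}$. Its divisor therefore has degree $-(d+1)\delta$.

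We compute its order along a prime divisor $D$. All the stalks in the composite are free over the discrete valuation ring $\mathcal O_{\mathbb P,D}$, so we can choose bases and apply (F3) to each map.

- The map $\varphi$ and its transpose each contribute $\operatorname{length}(T_D)$.
- Multiplication by $\sigma$ contributes $\sum_{g(Z)=D}[\Bbbk(Z):\Bbbk(D)]\operatorname{ord}_Z\sigma$, which is the coefficient of $D$ in $g_*\operatorname{div}\sigma$. Indeed, if $\sigma$ is regular above the generic point of $D$, this sum is the length of the cokernel. In general, make $\sigma$ regular there by multiplying it by a nonzero $a\in\mathcal O_{\mathbb P,D}$. This adds $\delta\operatorname{ord}_Da$ both to the sum and to the order of the determinant.

Now take degrees. Since $\operatorname{div}\sigma$ has class $K_Y-2jH$, the projection formula gives
$$-(d+1)\delta=2e+m^{d-1}\bigl(H^{d-1}\cdot(K_Y-2jH)\bigr).\tag{4}$$
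Substituting (4) and $mq=k-j$ into (3), we obtain
$$h^0(Y,kH)=(H^d)\frac{(k-j)^d}{d!}+\Bigl(j\,(H^d)-\frac{(H^{d-1}\cdot K_Y)}2\Bigr)\frac{(k-j)^{d-1}}{(d-1)!}+O(k^{d-2}).$$
The two terms in $jk^{d-1}$ cancel, which proves the Lemma. ∎

## 4. Proof of the Theorem

By flatness, $V_k$ embeds in $H^0(X,kL)[t,t^{-1}]$. It is a finitely generated graded $\Bbbk[t]$-submodule, and inverting $t$ gives the whole module. It therefore has a $\Bbbk[t]$-basis of the form $t^{\lambda_i}s_i$, where $s_1,\dots,s_{N_k}$ is a basis of $H^0(X,kL)$. Thus
$$w(k)=-\sum_i\lambda_i .$$

For every large integer $c$ we have $t^{ck}H^0(X,kL)\subseteq V_k$ for all $k\ge1$. This only needs checking on finitely many generators of the section ring of $L$. Hence $\lambda_i\le ck$.

Put $H=M+cF$. The sections of $kH$ on $Y$ are the elements of $V_k$ of degree at most $ck$ in $t$. The monomials $t^as_i$ with $\lambda_i\le a\le ck$ form a basis of this space, so
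$$h^0(Y,kH)=\sum_i(ck-\lambda_i+1)=(ck+1)N_k+w(k).\tag{5}$$

The bundle $H$ is semiample. For sufficiently divisible $k$, the sections $t^{\lambda_i}s_i$ generate $kH$ on $\mathcal X$, and the sections $t^{ck}s_i$ generate it along $F$. Moreover, if $Y_i$ is the component of $Y$ corresponding to a component $X_i$ of $X$, then for large $c$
$$(H^{n+1}\cdot Y_i)=(M^{n+1}\cdot Y_i)+(n+1)c\,(L^n\cdot X_i)>0 .$$
So the Lemma applies to $(Y,H)$ as well as to $(X,L)$.

Write $v=(L^n)$ and $\kappa=(L^{n-1}\cdot K_X)$. Since $(Y,M)$ is a product near $F$,
$$(H^{n+1})=(M^{n+1})+(n+1)cv,\qquad (H^n\cdot K_Y)=(M^n\cdot K_Y)+nc\kappa .$$
The Lemma gives $a_0=v/n!$ and $a_1=-\kappa/(2(n-1)!)$, together with
$$h^0(Y,kH)=\frac{(M^{n+1})+(n+1)cv}{(n+1)!}\,k^{n+1}-\frac{(M^n\cdot K_Y)+nc\kappa}{2\,n!}\,k^n+O(k^{n-1}),$$
$$(ck+1)N_k=\frac{(n+1)cv}{(n+1)!}\,k^{n+1}-\frac{nc\kappa-2v}{2\,n!}\,k^n+O(k^{n-1}).$$
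By (5), $w(k)$ is the difference of these two expressions. Since $(M^n\cdot K_Y)+2v=(M^n\cdot K_{Y/\mathbb P^1})$, this proves (1). Substituting the four coefficients into $a_1b_0-a_0b_1$ gives (2). ∎

**A check of signs.** Take $X=\mathbb P^1$, $L=\mathcal O(v)$ and $\mathcal J=(x,t)$, the ideal of a point. Directly, $N_k=vk+1$ and $w(k)=-k(k+1)/2$, so $\operatorname{DF}=(v-1)/2$. On the other hand $(M^2)=-1$ and $(M\cdot K_{Y/\mathbb P^1})=1$, so (2) gives $(-2+2v)/4$, the same value.

## 5. Supplement: flag ideals suffice

The proof of the main theorem is complete. For completeness we also derive its companion [O, Corollary 3.11]. The construction is Odaka's, but (1) and (5) replace his appeals to [RT, Proposition 5.1].

Call a configuration *almost trivial* if its normalization is $X^\nu\times\mathbb A^1$, compatibly with the identification over $t\ne0$. Here $X^\nu$ is the normalization of $X$.

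*K-semistability* means that $\operatorname{DF}\ge0$ for all test configurations of all exponents. *K-stability* means that, in addition, $\operatorname{DF}>0$ unless the configuration is almost trivial. This exception is the standard correction to the original definition, made necessary by an example in [LX]; see the introduction of [BHJ].

Assume that $X$ is Gorenstein in codimension one. A *flag configuration* is a semi test configuration $(\mathcal B,rL-E)$, where $\mathcal B$ is the blow-up of a flag ideal and is Gorenstein in codimension one.

**Corollary.** *$(X,L)$ is K-semistable if and only if $\operatorname{DF}\ge0$ for all flag configurations. It is K-stable if and only if, in addition, $\operatorname{DF}>0$ for those that are not almost trivial.*

*Proof.* Replacing $(L,M)$ by $(sL,sM)$ multiplies $\operatorname{DF}$ by $s^{2n}$. Twisting the linearization by a character adds a multiple of $kN_k$ to $w(k)$, which leaves $\operatorname{DF}$ unchanged.

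*From a test configuration to a flag configuration.* Given $(\mathcal X,M)$, we may thus assume that $M$ is relatively very ample and that $V_1\subseteq H^0(X,L)[t]$. The base ideal of $V_1$ on $X\times\mathbb A^1$ is a flag ideal. Its blow-up $\mathcal B'$ maps to $\mathcal X$, and $M$ pulls back to $L-E'$, where $E'$ is the exceptional divisor.

Let $\mathcal B\to\mathcal B'$ be the integral closure of $\mathcal B'$ in $X\times\mathbb G_m$. This is a finite morphism. At a generic point of the central fibre, inverting $t$ gives the total ring of fractions, so the local ring of $\mathcal B$ there is a discrete valuation ring. Hence $\mathcal B$ is Gorenstein in codimension one.

Let $\Pi:\mathcal B\to X\times\mathbb A^1$ and $f:\mathcal B\to\mathcal X$ be the induced maps. Since $X$ is reduced, $\mathcal O_X[t]$ is integrally closed in $\mathcal O_X[t,t^{-1}]$, so $\Pi_*\mathcal O_{\mathcal B}=\mathcal O_{X\times\mathbb A^1}$. The pullback of $-E'$ is $\Pi$-ample. Therefore, for sufficiently divisible $s$, the scheme $\mathcal B$ is the blow-up of the flag ideal $\Pi_*\mathcal O_{\mathcal B}(-sE')$, and $(\mathcal B,sf^*M)$ is a flag configuration.

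Pullback of sections by $f$ is injective, so (5) gives $w_{\mathcal B}(k)\ge w_{\mathcal X}(k)$. By (1) and the projection formula, the two coefficients $b_0$ agree. Hence $b_1$ can only increase, and
$$\operatorname{DF}(\mathcal B,f^*M)\le\operatorname{DF}(\mathcal X,M).$$

*From a flag configuration to a test configuration.* A flag configuration has an ample model $f:\mathcal B\to\mathcal X=\operatorname{Proj}\bigoplus_kV_k$. After passing to a multiple of the polarization, this is a test configuration with the same modules $V_k$, and so with the same invariant.

*Almost triviality.* It remains to see that in both constructions $\mathcal B$ is almost trivial exactly when $\mathcal X$ is. In each case, the ample bundle on $\mathcal X$ pulls back to a positive multiple of $rL-E$.

If $\mathcal B^\nu=X^\nu\times\mathbb A^1$, then $rL-E$ is relatively ample on $\mathcal B^\nu$. So $\mathcal B^\nu\to\mathcal X$ is finite and birational, and is therefore the normalization.

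If $\mathcal X^\nu=X^\nu\times\mathbb A^1$, then $f$ and $\Pi$ induce the same morphism $\mathcal B^\nu\to X^\nu\times\mathbb A^1$. A curve contracted by it would have degree zero on both $L$ and $rL-E$, contradicting the $\Pi$-ampleness of $-E$. So this morphism is finite and birational, hence an isomorphism. ∎
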